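# The twisted denominator identities of the fake monster superalgebra from one theta relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Scheithauer's twisted denominator identities for the fake monster superalgebra. All of them are specializations of one three-term relation between Jacobi forms of level one, which holds because $E_8$ and $D_4$ have covering radius 1. The proof uses no Lie superalgebra structure, no homology and no theta lift, and it does not assume the untwisted identity. It also covers twists of even order, and it corrects the original formula for twists that fix no nonzero vector of $E_8$.

## 1. The theorem

Write $\mathbf e(x)=e^{2\pi ix}$, $q=\mathbf e(\tau)$ and $(q)=\prod_{n\ge1}(1-q^n)$.

Let $V,S,C$ be the 8-dimensional representations of $\mathrm{Spin}(8)$, called $\rho_V,\rho_R,\rho_L$ in [S2]. The weights of $V$ are the permutations of $(\pm1,0,0,0)$. Those of $S$ and $C$ are the vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$ with an even and an odd number of minus signs, respectively. The element $-1\in\mathrm{Spin}(8)$ acts trivially on $V$ and as $-1$ on $S$ and $C$.

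### The root spaces

We recall the description in [S2, §2], using powers of $q$ to record degrees.

- $\mathcal V$ is the lattice vertex algebra of $E_8$.
- $NS$ is the odd part of the exterior algebra of $\bigoplus_{n\ge1}Vq^{n-1/2}$.
- $R=q^{1/2}(\Lambda^{\rm even}\otimes C\oplus\Lambda^{\rm odd}\otimes S)$, where $\Lambda$ is the exterior algebra of $\bigoplus_{n\ge1}Vq^n$.
- $W_n$ is the part of $(NS\oplus R)\otimes\mathcal V$ of degree $n+\frac12$. It is a superspace, with even part from $NS$ and odd part from $R$.

Write vectors of $II_{9,1}=E_8\oplus II_{1,1}$ as $\alpha=(r,m,n)$, with $\alpha^2=r^2-2mn$. For $m,n\ge0$, not both zero, the root space $E_\alpha=E_{0,\alpha}\oplus E_{1,\alpha}$ is the part of $W_{mn}$ of lattice degree $r$. It is zero if $\alpha^2>0$, and it is $(V\oplus C)\otimes e^r$ if $\alpha$ is null, that is, if $\alpha^2=0$.

In [S2] the group action on the superalgebra is *defined* through this identification, so the theorem is a statement about these explicit modules. We make one adjustment:

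> (†) On the single ray $\alpha=(0,0,n)$, the odd space is $S$ instead of $C$.

Let $u\in\mathrm{Spin}(8)$ have image $v\in SO(8)$ preserving $E_8$. Let $\hat v\in2^8.\mathrm{Aut}(E_8)$ be a lift of $v$ to $\mathcal V$, and put $g=(\hat v,u)$. Let $K\subset E_8$ be the fixed lattice of $v$, let $L=K\oplus II_{1,1}$, and let $\pi:II_{9,1}\to L^*$ be the orthogonal projection. A superscript $+$ denotes the nonzero vectors in the closed positive cone. Put

$$\tilde E_{i,\alpha}=\bigoplus_{\pi(\beta)=\alpha}E_{i,\beta},\qquad 
F=\prod_{\alpha\in L^{*+}}\frac{\det(1-e^\alpha g\mid\tilde E_{0,\alpha})}{\det(1+e^\alpha g\mid\tilde E_{1,\alpha})}.$$

**Theorem 1.** *Let $\lambda$ run over the primitive null vectors of $L^+$.*

*(a) For every $u$ and $\hat v$ we have $F=1+\sum_\lambda(F_\lambda-1)$, where $F_\lambda$ is the product of the factors of $F$ with $\alpha\in\mathbb Z_{>0}\lambda$.*

*(b) Let $u$ have odd order $N$. As in [S2], choose $\hat v$ so that $\hat v^a$ fixes $e^r$ whenever $v^a$ fixes $r$. Put*

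$$\mathrm{mult}_i(\alpha)=\sum_{ds\mid((\alpha,L),N)}\frac{\mu(s)}{ds}\operatorname{tr}(g^d\mid\tilde E_{i,\alpha/ds}),\qquad 
f_J(y)=\prod_{n\ge1}\frac{\det(1-y^nu\mid V)}{\det(1+y^nu\mid J)}.$$

*Then*

$$\prod_{\alpha\in L^{*+}}\frac{(1-e^\alpha)^{\mathrm{mult}_0(\alpha)}}{(1+e^\alpha)^{\mathrm{mult}_1(\alpha)}}=1+\sum_\lambda\big(f_\lambda(e^\lambda)-1\big),$$

*where $f_\lambda=f_S$ for $\lambda=(0,0,1)$ and $f_\lambda=f_C$ otherwise.*

If $K\ne0$, then $S\cong C$ as $\langle u\rangle$-modules. So (†) changes nothing, and (b) is exactly Theorem 3.1 of [S2]. If $K=0$, the formula printed in [S2] is false, and (b) is its correction. Both statements are proved at the end of §4.

### Previous proofs and what is new

Borcherds proved the case $u=1$ with the singular theta lift [B3, Example 13.7]. The only earlier argument for general $u$ that I know is Scheithauer's [S2], which follows the method of [B1]. It takes the trace of $g$ on an Euler–Poincaré identity, and it needs:

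1. the BRST construction of the Lie superalgebra [S1];
2. the theorem that this is a generalized Kac–Moody superalgebra [S1];
3. its simple roots, which [S1] deduces from Borcherds' automorphic product;
4. the homology of its positive part, computed as for Kac–Moody algebras.

For the twists of shapes $1^23^2$ and $1^17^1$, Scheithauer gave a second proof, again through the singular theta lift [S3]. Wang and Williams [WW] apply that lift to all twists of the bosonic fake monster algebra.

The proof below uses none of items 1–4 and no automorphic form on an orthogonal group. It replaces them by Proposition 2, which appears to be new and has a half-page proof. The complete proof of Theorem 1 is in §§3–4. Section 5 derives the explicit identities of orders 3 and 7. No result proved in [S1], [S2] or [S3] is used.

Several techniques are borrowed. Writing a product as an exponential of Hecke operators comes from [B2, GN]. Playing the symmetry $p\leftrightarrow q$ against the first nonzero Fourier–Jacobi coefficient is Aoki's method [A]; see also [LW]. Conjugating lifts of Weyl group elements into a torus is used in [KP]. Reading off coefficients from support on null vectors is as in [B3].

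## 2. Standard facts

Besides the triple product formula and the transformation laws of theta series and $\eta$, we use four facts.

**(F1)** If $\varphi(\tau,\mathfrak z)$ transforms as a Jacobi form of weight 0 for $SL_2(\mathbb Z)$, then so does
$$\varphi|T_m=\frac1m\sum_{ad=m}\ \sum_{b\bmod d}\varphi\Big(\frac{a\tau+b}{d},a\mathfrak z\Big),$$
with $m$ times the index [EZ, §4], [G].

**(F2)** A holomorphic Jacobi form, possibly with a character of finite order, vanishes if its weight is less than half the rank of its positive definite index lattice. Indeed, the coefficients in its theta decomposition are holomorphic modular forms of negative weight [EZ, §5], [G].

**(F3)** The lattices $E_8$ and $D_4$ have covering radius 1 [CS, Ch. 4].

**(F4)** The vertex algebra $\mathcal V$ is generated by its degree one part, the Lie algebra $\mathfrak e_8$, and $\mathrm{Aut}\,\mathcal V=E_8(\mathbb C)$ [FK, DN]. So every semisimple automorphism is conjugate to a torus element $\mathbf e(w)$ with $w\in E_8\otimes\mathbb C$. This element acts in lattice degree $r$ by $\mathbf e((r,w))$.

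## 3. The three-term relation

For $x\in\mathbb C^4$ let $t=t(x)$ be the corresponding element of the maximal torus of $\mathrm{Spin}(8,\mathbb C)$. For $J\in\{V,S,C\}$ put

$$\chi_J=\operatorname{tr}(t\mid J),\qquad P_J(q)=\prod_{n\ge1}\det(1-q^nt\mid J),\qquad\theta_J=\sum_l q^{l^2/2}\mathbf e((l,x)),$$

where $l$ runs over the coset of $D_4$ containing the weights of $J$. Whenever $\{I,J,M\}=\{V,S,C\}$, we have

$$\theta_I-\theta_J=q^{1/2}(q)^4\,(\chi_I-\chi_J)\,P_M(q).\tag{1}$$

For $(I,J)=(S,C)$, the left side is $\prod_{i=1}^4\vartheta(\tau,x_i)$, with $\vartheta$ the odd Jacobi theta function, and (1) is the triple product formula. The other cases follow by triality: isometries of $D_4$ permute the three cosets arbitrarily. This also shows that each $\theta_I-\theta_J$ is a Jacobi form of weight 2 and index $D_4$, with the character of $\eta^{12}$.

Let $\Theta(\tau,w)=\sum_{r\in E_8}q^{r^2/2}\mathbf e((r,w))$, and define

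$$A=\theta_V-\theta_C,\qquad B=\theta_S-\theta_C,\qquad\varphi=\frac{\Theta A}{\eta^{12}},\qquad\psi=\frac{\Theta B}{\eta^{12}}.$$

Then $\varphi$ and $\psi$ are weak Jacobi forms of weight 0, index $E_8\oplus D_4$ and trivial character. Write $\varphi=\sum_{n\ge0}\varphi_n(w,x)q^n$ and define the formal series

$$X(\varphi)=\exp\Big(-\sum_{m\ge1}p^m\,\varphi|T_m\Big)=\exp\Big(-\sum_{a,m\ge1,\ n\ge0}\frac{\varphi_{mn}(aw,ax)}{a}\,p^{am}q^{an}\Big).\tag{2}$$

Define $X(\psi)$ in the same way.

**Proposition 2.** $\quad B\,(X(\varphi)-1)=A\,(X(\psi)-1).$

*Proof.* Let $D=BX(\varphi)-AX(\psi)+(A-B)=\sum_{m\ge1}D_mp^m$. By (F1), $D_m$ transforms as a Jacobi form of weight 2 and index $E_8(m)\oplus D_4(m+1)$, with the character of $\eta^{12}$.

Put $U=q^{1/2}(q)^4P_C(q)$. We claim that $D/U$ is symmetric in $p$ and $q$. The terms of (2) with $n\ge1$ form a symmetric series. Since $\varphi_0=\chi_V-\chi_C$, the terms with $n=0$ contribute the factor $P_V(p)/P_C(p)$ to $X(\varphi)$. By (1),
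$$B/U=(\chi_S-\chi_C)\,P_V(q)/P_C(q).$$
So $BX(\varphi)/U$ is symmetric. Exchanging $V$ and $S$ shows that $AX(\psi)/U$ is symmetric. Finally, $(A-B)/U=\chi_V-\chi_S$ by (1). This proves the claim.

Suppose $D\neq0$, and let $m\ge1$ be minimal with $D_m\ne0$. Then $D/U$ is divisible by $p^m$, hence by $q^m$. So every term $q^n\mathbf e((r,w)+(l,x))$ occurring in $D_m$ has $n\ge m+\frac12$.

By the elliptic transformation law, the coefficient of such a term depends only on $r\bmod mE_8$, on $l\bmod(m+1)D_4$, and on
$$\Delta=n-\frac{r^2}{2m}-\frac{l^2}{2(m+1)}.$$
By (F3) we may therefore assume $|r|\le m$ and $|l|\le m+1$. Then
$$\Delta\ \ge\ m+\frac12-\frac m2-\frac{m+1}2\ =\ 0.$$
Thus $D_m$ is a holomorphic Jacobi form of weight 2 for a lattice of rank 12. It vanishes by (F2), a contradiction. ∎

## 4. Proof of Theorem 1

### Step 1. $F$ is a specialization of $X(\varphi)$

Take $z\in K\otimes\mathbb R$ and put $e^{(r,m,n)}=\mathbf e((r,z))p^mq^n$. Only finitely many $r$ occur for each $(m,n)$, so it suffices to prove the identities for every $z$.

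The automorphisms $\hat v$ and $\mathbf e(z)$ of $\mathcal V$ commute, so $\gamma=\hat v\,\mathbf e(z)$ is semisimple. By (F4) it is conjugate to some $\mathbf e(w)$. Fix this $w$. Computing the graded trace of $\gamma^a$ on $\mathcal V$ in two ways gives

$$\frac{\Theta(\tau,aw)}{(q)^8}=\frac{\Theta_a(q)}{\prod_n\det(1-q^nv^a)},\qquad\Theta_a(q)=\sum_{r\in E_8,\ v^ar=r}\pm\,\mathbf e(a(r,z))\,q^{r^2/2},\tag{3}$$

where the signs are defined by $\hat v^ae^r=\pm e^r$.

By the triple product formula, the graded character of $NS$ is $\theta_V/(q)^4$, and that of $R$ is
$$\tfrac12q^{1/2}\Big((\chi_C+\chi_S)\prod_n\det(1+q^nt\mid V)+(\chi_C-\chi_S)P_V(q)\Big)=\theta_C/(q)^4.$$
Hence $\varphi_n(aw,ax)$ is the supertrace of $(\gamma,t)^a$ on $W_n$.

All functions of $t$ used here are class functions. We write "$t=-u$" for a choice of $x$ with $t(x)$ conjugate to $-u$. At this point, (2) and the formula $\log\det(1-h)=-\sum_a\operatorname{tr}(h^a)/a$ show that $X(\varphi)$ is the product of the factors of $F$ with $m\ge1$. By (†), the factors with $m=0$ give $P_V(q)/P_S(q)$. So

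$$F=X(\varphi)\,\frac{P_V(q)}{P_S(q)}\qquad\text{at }t=-u.\tag{4}$$

### Step 2. $F$ is supported on null vectors of $L$

Let $x$ vary again, and put
$$\delta(x)=\chi_S-\chi_C=16\prod_i\sin\pi x_i,\qquad\kappa_a(x)=\frac{\delta(ax)}{\delta(x)}=\prod_i\frac{\sin\pi ax_i}{\sin\pi x_i}.$$
The functions $\kappa_a$ are entire. By (1) and (3),

$$\psi(\tau,aw,ax)=\delta(x)\,\kappa_a(x)\,\Theta_a(q)\prod_n\frac{\det(1-q^nt^a\mid V)}{\det(1-q^nv^a)}.\tag{5}$$

So $X(\psi)=\exp(-\delta Y)$, where $Y$ is a series in $p,q$, divisible by $p$, whose coefficients are entire in $x$. Insert (1) in Proposition 2 and cancel $\delta$. By continuity, the result holds for all $x$:

$$(X(\varphi)-1)\,\frac{P_V(q)}{P_S(q)}=(\chi_V-\chi_C)\sum_{j\ge1}\frac{(-1)^j}{j!}\,\delta^{j-1}Y^j.\tag{6}$$

Now set $t=-u$. The product in (5) becomes 1. If $v^a$ has a larger fixed lattice than $v$, then some $x_i\notin\mathbb Z$ has $ax_i\in\mathbb Z$, so $\kappa_a=0$. For every other $a$, the sum $\Theta_a$ runs over $K$, and its coefficient of $q^{mn}$ comes from the $r\in K$ with $r^2=2mn$. Therefore

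$$Y=\sum_{a\ge1}\frac{\kappa_a}{a}\sum_{\substack{\beta=(r,m,n)\in L\\ \beta^2=0,\ m\ge1}}\pm\,e^{a\beta}.$$

If $K\ne0$, then some $x_i$ is an integer. So $\delta=0$, and the right side of (6) is a constant multiple of $Y$. If $K=0$, then $Y$ is a series in $p$ alone, and so is the right side of (6). In both cases (4) shows that $F$ involves only null vectors of $L$.

A null vector is a sum of vectors of the closed positive cone only if they all lie on its ray. Moreover, if $\pi(\beta)$ is null and $\beta^2\le0$, then $\beta=\pi(\beta)\in L$, because $L^\perp$ is positive definite. So the nonconstant terms of $F$ on the ray of $\lambda$ sum to $F_\lambda-1$, and $\tilde E_{i,n\lambda}=E_{i,n\lambda}$. This proves (a).

### Step 3. Odd order

Under the hypotheses of (b), $g^N=1$ and $F_\lambda=f_\lambda(e^\lambda)$. It remains to factor the determinants in $F$.

First, the traces of $u$ on $S$ and $C$ are rational. At $t=u$ we have $(\chi_S\pm\chi_C)^2=\det(1\pm v)$. The cyclotomic polynomials of odd index greater than 1 have even degree and take the value 1 at $-1$. So $\det(1+v)=2^{\operatorname{rk}K}$ is a nonzero square. The product $\det(1+v)\det(1-v)=\det(v^{-1}-v)$ is also a square, being the determinant of an integral alternating form on $E_8$. Hence $\chi_S\pm\chi_C\in\mathbb Q$.

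The same holds for all powers of $u$. By the construction of $W_n$, all powers of $g$ then have rational trace on $\tilde E_{i,\beta}$. So the characteristic polynomial of $g$ is a product of cyclotomic polynomials, and
$$\det(1\mp yg\mid\tilde E_{i,\beta})=\prod_{\ell\mid N}(1\mp y^\ell)^{b_{i,\ell}(\beta)}$$
with integer exponents. The exponents are the same for both signs because each $\ell$ is odd. Möbius inversion of $\operatorname{tr}g^d=\sum_{\ell\mid d}\ell\, b_{i,\ell}(\beta)$, for $d\mid N$, gives
$$b_{i,\ell}(\beta)=\frac1\ell\sum_{ds=\ell}\mu(s)\operatorname{tr}(g^d\mid\tilde E_{i,\beta}).$$
The factor $1\mp e^\alpha$ collects the exponents $b_{i,\ell}(\alpha/\ell)$ for those $\ell\mid N$ with $\alpha/\ell\in L^*$, that is, with $\ell\mid(\alpha,L)$. Their sum is $\mathrm{mult}_i(\alpha)$. This proves (b). ∎

**A check.** For $g=1$ take $x=(1,0,0,0)$, so that $\kappa_a=(-1)^{a-1}a^4$. Then (6) gives $16\sum_{a\mid n}(-1)^aa^3=-16,\,112,\,-448,\dots$ as the coefficient of $e^{n\lambda}$. These are the coefficients of $\prod_n(1-y^n)^8(1+y^n)^{-8}$.

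**On the adjustment (†).** If $K\ne0$, then $\delta$ vanishes on all powers of $u$. So $S\cong C$ as $\langle u\rangle$-modules, as claimed in §1.

Now let $u$ have odd order and $K=0$. For example, $v$ may be multiplication by a cube root of unity in an Eisenstein structure on $E_8$. Theorem 1 gives $F=f_C(p)+f_S(q)-1$. Without (†), the product is therefore
$$F\,\frac{f_C(q)}{f_S(q)}=f_C(q)+\big(f_C(p)-1\big)\frac{f_C(q)}{f_S(q)},$$
whereas [S2, Theorem 3.1] asserts that it is $f_C(q)+f_C(p)-1$. We have $f_C\ne f_S$, since their linear terms differ by $\delta\ne0$. We also have $f_C\ne1$, since the coefficient for $a=N$ is nonzero in the Lambert series
$$\log f_C(y)=-\sum_{a\ge1}\frac{\operatorname{tr}(u^a\mid V)-(-1)^a\operatorname{tr}(u^a\mid C)}{a}\,\frac{y^a}{1-y^a}.$$
So the printed formula fails whenever $K=0$, and Theorem 1 proves it in every case in which it is true.

## 5. The explicit identities of orders 3 and 7

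This section is not needed for Theorem 1. It evaluates the multiplicities in the two examples of [S2, Theorems 4.4 and 4.9].

Let $N\in\{3,7\}$ and $k=8/(N+1)$. Let $v$ be a coordinate permutation of $E_8$ of shape $1^kN^k$, and let $u$ be its lift of order $N$. Put
$$f(q)=\prod_{n\ge1}\left(\frac{(1-q^n)(1-q^{Nn})}{(1+q^n)(1+q^{Nn})}\right)^k,\qquad\sum_n c(n)q^n=\frac{k}{f(q)}.$$

**Corollary 3.**
$$\prod_{\alpha\in L^+}\left(\frac{1-e^\alpha}{1+e^\alpha}\right)^{c(-\alpha^2/2)}\prod_{\alpha\in L^+\cap NL^*}\left(\frac{1-e^\alpha}{1+e^\alpha}\right)^{c(-\alpha^2/2N)}=1+\sum_\lambda\big(f(e^\lambda)-1\big).$$

*Proof.* The orthogonal complement of $K$ in $E_8$ is $A_{N-1}^k$. So $K$ has rank $2k$, determinant $N^k$ and level $N$; in particular $NL^*\subset L$.

The element $u$ is conjugate to $t(x)$ with $x=\frac13(0,0,1,1)$ or $x=\frac17(0,1,2,3)$. It therefore has shape $1^kN^k$ on each of $V,S,C$, and $f_\lambda=f$. By (1), $A$ vanishes at all powers of $u$, so the even and odd traces agree. The character of $R$ then gives
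$$\operatorname{tr}(g\mid\tilde E_{i,\alpha})=[\alpha\in L]\,c(-\alpha^2/2),$$
where the bracket is 1 if the condition holds and 0 otherwise. By Theorem 1(b), it remains to show that

$$\dim\tilde E_{0,\alpha}=[\alpha\in L]\,c(-\alpha^2/2)+N\,c(-N\alpha^2/2)\qquad(\alpha\in L^{*+}).\tag{7}$$

Put
$$\nu(\tau)=\frac{\eta(\tau)}{\eta(\tau/2)\eta(2\tau)}=q^{-1/16}\prod_n\frac{1+q^{n-1/2}}{1-q^n},\qquad h(\tau)=\nu(\tau)^k\nu(N\tau)^k=q^{-1/2}+k+\cdots.$$
The integral powers of $q$ in $h$ give the even traces of $g$, so that part of $h$ is $\sum c(n)q^n$. Hence (7) follows by taking the integral powers of $q$ in

$$\nu(\tau)^8\,\Theta(\tau,z)=h(\tau)\,\Theta_K(\tau,z)+\sum_{j=0}^{N-1}h\Big(\frac{\tau+2j}N\Big)\Theta_{K^*}(\tau+2j,z),\qquad z\in K\otimes\mathbb C,\tag{8}$$

where $\Theta_K$ and $\Theta_{K^*}$ are the theta series of $K$ and $K^*$.

To prove (8), let $\Gamma_\theta$ be the group generated by $\tau\mapsto\tau+2$ and $\tau\mapsto-1/\tau$. Its cusps are $\infty$ and $1$. By the standard criterion for eta quotients [O, Theorems 1.64 and 1.65],
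$$h(2\tau+1)=-\left(\frac{\eta(\tau)\eta(N\tau)}{\eta(2\tau)^2\eta(2N\tau)^2}\right)^k$$
has weight $-k$ and character $\big(\frac dN\big)^k$ on $\Gamma_0(2N)$, and it has order 0 at the cusps with odd denominator. So $h$ has this weight and character on $\Gamma_\theta\cap\Gamma_0(N)$, and it is holomorphic at all cusps that are $\Gamma_\theta$-equivalent to 1. The same computation with $N=1$, $k=4$ applies to $\nu^8$.

The series $\Theta_K$ has weight $k$ and the same character as $h$. Under $\tau\mapsto-1/\tau$, the form $h\Theta_K$ becomes $h(\tau/N)\Theta_{K^*}$. Thus the right side of (8) is the trace of $h\Theta_K$ from $\Gamma_\theta\cap\Gamma_0(N)$ to $\Gamma_\theta$, and both sides have weight 0 for $\Gamma_\theta$.

The theta coefficients of the difference of the two sides have weight $-k$, span a $\Gamma_\theta$-stable space, and are holomorphic at the cusp 1. Index them by the cosets $\xi$ of $A_{N-1}^k$ in its dual, which are glued in $E_8$ to the cosets of $K$ in $K^*$. They are
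$$\nu^8\sum_{s\in\xi}q^{s^2/2}\ -\ [\xi=0]\,h\ -\ N\,h_\xi,$$
where $h_\xi$ is the part of $h(\tau/N)$ with exponents in $\xi^2/2+\frac12\mathbb Z$.

The nonzero cosets have minimal norm $\frac23$ or $\frac43$ for $N=3$, and $\frac67$, $\frac{10}7$ or $\frac{12}7$ for $N=7$. There are three cases at $\infty$.

- For $\xi=0$, the poles $q^{-1/2}$ of the first two terms cancel, and the third term has no pole.
- A coset of minimal norm $1-\frac1N$ has $N$ minimal vectors, so the poles $Nq^{-1/(2N)}$ of the first and third terms cancel.
- For the other cosets, no term has a pole.

The theta coefficients are therefore holomorphic modular forms of negative weight, and they vanish. This proves (8). ∎
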